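# A short proof that finite quantum tori converge to quantum tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n$ be closed subgroups converging to a compact abelian group $G$. Latrémolière proved that the twisted group C\*-algebras $C^*(\widehat{H_n},\sigma_n)$ converge to $C^*(\widehat G,\sigma_\infty)$ in the quantum Gromov–Hausdorff distance whenever the twists converge pointwise. We prove this theorem in full generality, directly from the definition of the distance. One finite sum defines unital positive maps between the algebras, and these maps are almost inverse to each other on Lipschitz elements. No groupoids or continuous fields are used.

## 1. The theorem

Let $A$ be a unital C\*-algebra with state space $S(A)$. Let $L$ be a seminorm on $A^{\rm sa}$, possibly taking the value $\infty$, that is finite on a dense subspace and vanishes exactly on $\mathbb R1$. It is a *Lip-norm* if
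$$d_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le1\}$$
is a metric inducing the weak\* topology on $S(A)$.

Rieffel's distance $\operatorname{dist}_q((A,L_A),(B,L_B))$ is the infimum of the $d_L$-Hausdorff distances between $S(A)$ and $S(B)$ inside $S(A\oplus B)$. The infimum runs over the Lip-norms $L$ on $A\oplus B$ whose quotient seminorms are $L_A$ and $L_B$ [12].

Let $G$ be a compact abelian group with a continuous length function $\ell$. By compactness, the metric $\ell(g^{-1}g')$ induces the topology of $G$. Let $H_n$, $n\in\mathbb N$, be closed subgroups, and put $H_\infty=G$.

For $n\in\mathbb N\cup\{\infty\}$, let $\sigma_n$ be a normalized $\mathbb T$-valued 2-cocycle on $\widehat{H_n}$, for example a skew bicharacter. Its lift to $\widehat G$ is also written $\sigma_n$. Let $A_n=C^*(\widehat{H_n},\sigma_n)$, let $\alpha$ be the dual action of $H_n$ on $A_n$, and set
$$L_n(a)=\sup_{h\in H_n\setminus\{e\}}\frac{\|\alpha_h(a)-a\|}{\ell(h)}\qquad(a\in A_n^{\rm sa}).$$

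For any strongly continuous ergodic action of a compact group on a unital C\*-algebra, this formula defines a Lip-norm [11, Theorem 2.3]. That fact gives the theorem its meaning. It is the only result about quantum metric spaces that we quote.

**Theorem** (Latrémolière [7, §3.3], for skew bicharacters). *Suppose that $H_n\to G$ in the Hausdorff distance defined by $\ell$, and that $\sigma_n\to\sigma_\infty$ pointwise on $\widehat G\times\widehat G$. Then*
$$\lim_{n\to\infty}\operatorname{dist}_q\big((A_n,L_n),(A_\infty,L_\infty)\big)=0 .$$

### Earlier proofs

Rieffel proved the case $H_n=G=\mathbb T^d$ [12, Theorem 9.2]. The proof of the general case in [7] has four stages.

1. The $A_n$ are assembled into a continuous field of C\*-algebras. This uses a groupoid and a twisted version of a theorem of Ramazan, which rests on Renault's disintegration theorem.
2. Each $A_n$ is approximated by a finite-dimensional order-unit space, using a kernel of Fejér type.
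3. The Lip-norms on these spaces are shown to vary continuously.
4. Rieffel's results in [12] on continuous fields of finite-dimensional order-unit spaces are applied.

Li [10] gave a general convergence criterion, which takes a continuous field as input. Kerr and Li [6] treated stronger distances by adding Blanchard's subtrivialization theorem for continuous fields. For $G=\mathbb T^d$, Latrémolière [8] proved convergence in the stronger quantum propinquity, replacing subtrivialization by estimates in the regular representations. Junge, Rezvani and Zeng [5] treated tori with different Lip-norms, using continuous fields and noncommutative harmonic analysis.

### What is new

The contribution of this note is the proof. It removes stages 1, 3 and 4, as well as the intermediate order-unit spaces of stage 2. In their place it uses the explicit maps (5) below and one subsequence argument in a fixed finite-dimensional space. I know of no earlier proof of the full theorem that avoids continuous fields.

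Several ingredients are borrowed.

- Bounding $\operatorname{dist}_q$ by a pair of positive maps goes back to Rieffel [13]; see also van Suijlekom [14] and Toyota [15]. The lemma in Section 2 is a variant in which only one of the two maps must contract the Lip-norm. We prove it in full.
- Fejér averaging is used as in [7, 12].
- For a single algebra, (5) is a weighted form of the Følner-set map that proves nuclearity for amenable groups [2, §2.6]. It also appears in work on spectral truncations of tori [9] and of a fixed quantum torus [1].
- Quantum tori with different twists are compared by completely positive maps in the dilation-theoretic papers [3, 4].

The main observation is that the Følner construction may start in one algebra and end in another, with a different group and a different cocycle. The resulting map is still exactly positive, unital and equivariant.

## 2. A bound on the distance

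A unital positive map is contractive on self-adjoint elements. We use this without comment.

**Lemma.** *Let $L_A,L_B$ be Lip-norms on $A,B$. Let $\Phi:A\to B$ and $\Psi:B\to A$ be unital positive linear maps, and let $\delta>0$. Suppose that, for self-adjoint elements:*

*(i) $L_B(\Phi a)\le L_A(a)$ for all $a$;*

*(ii) $\|a-\Psi\Phi a\|\le\delta L_A(a)$ for all $a$;*

*(iii) if $L_B(b)\le1$, there is $a$ with $L_A(a)\le1$ and $\|\Phi a-b\|\le\delta$.*

*Then $\operatorname{dist}_q((A,L_A),(B,L_B))\le2\delta$.*

*Proof.* Put
$$L(a,b)=\max\{L_A(a),\,L_B(b),\,\delta^{-1}\|\Phi a-b\|\}.$$
By (i), $L(a,\Phi a)=L_A(a)$, so the quotient of $L$ on $A$ is $L_A$. By (iii) and scaling, its quotient on $B$ is $L_B$.

Let $\mu\in S(A)$ and $\nu\in S(B)$. Then $\nu\Phi\in S(A)$ and $\mu\Psi\in S(B)$. If $L(a,b)\le1$, then
$$|\nu(\Phi a)-\nu(b)|\le\delta,\qquad 
|\mu(a)-\mu(\Psi b)|\le\|a-\Psi\Phi a\|+\|\Phi a-b\|\le2\delta .$$
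So $S(A)$ and $S(B)$ are within Hausdorff distance $2\delta$ for $d_L$.

It remains to check that $L$ is a Lip-norm. It is densely finite and vanishes exactly on the scalars. Also $d_L(\mu,\nu)\le d_{L_A}(\mu,\nu\Phi)+\delta<\infty$. The map $J(t,\mu,\nu)=t\mu+(1-t)\nu$ sends the compact space $[0,1]\times S(A)\times S(B)$ onto $S(A\oplus B)$. It is continuous for $d_L$, because
$$d_L\big(J(t,\mu,\nu),J(t',\mu',\nu')\big)\le|t-t'|\,d_L(\mu,\nu)+d_{L_A}(\mu,\mu')+d_{L_B}(\nu,\nu').$$
Thus the $d_L$-topology is compact. It is finer than the weak\* topology, which is Hausdorff, so the two coincide. ∎

## 3. Proof of the theorem

**Notation.** Write $\widehat G$ additively, with pairing $\langle x,g\rangle$. All integrals are with respect to Haar probability measures.

For $x\in\widehat G$, let $u_n(x)\in A_n$ be the canonical unitary attached to the character $x|_{H_n}$. Thus
$$u_n(x)u_n(y)=\sigma_n(x,y)\,u_n(x+y),\qquad \alpha_h(u_n(x))=\langle x,h\rangle\,u_n(x).$$
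The canonical tracial state $\tau_n$ is given by $\tau_n(a)1=\int_{H_n}\alpha_h(a)\,dh$. It vanishes on $u_n(x)$ unless $x$ is trivial on $H_n$.

For $a\in A_n$ and $z\in\widehat G$, put $\hat a(z)=\tau_n(a\,u_n(z)^*)$. Then $|\hat a(z)|\le\|a\|$, and the formula for $\tau_n$ gives
$$\hat a(z)\,u_n(z)=\int_{H_n}\overline{\langle z,h\rangle}\,\alpha_h(a)\,dh,
\qquad \widehat{\alpha_h(a)}(z)=\langle z,h\rangle\,\hat a(z). \tag{1}$$
With $D=\max_G\ell$, it also gives
$$\|a-\tau_n(a)1\|\le D\,L_n(a)\qquad(a\in A_n^{\rm sa}). \tag{2}$$

Fix $\varepsilon>0$.

### Step 1. A trigonometric polynomial

The normalized indicator function of the open set $\{\ell<\varepsilon/2\}$ is a unit vector $f\in L^2(G)$ with $\int_G|f|^2\ell<\varepsilon$. Approximating $f$ in $L^2(G)$, we obtain a finite set $F\subset\widehat G$ and a polynomial
$$p(g)=\sum_{x\in F}\xi_x\langle x,g\rangle
\quad\text{with}\quad\sum_{x\in F}|\xi_x|^2=1,\quad\int_G|p|^2\ell<\varepsilon .$$
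Put $Z=F-F$.

Every $g\in G$ is the limit of a sequence $h_n\in H_n$. Hence each nontrivial character of $G$ is nontrivial on $H_n$ for all large $n$. It follows that $\int_{H_n}\varphi\to\int_G\varphi$ for every character $\varphi$, and then for every $\varphi\in C(G)$ by Stone–Weierstrass.

After discarding finitely many $n$, we may therefore assume two things for all $n\le\infty$: distinct elements of $Z$ have distinct restrictions to $H_n$, and $\int_{H_n}|p|^2\ell<\varepsilon$. The first property passes to $F$, which lies in a translate of $Z$. Consequently,
$$(u_n(x))_{x\in F}\ \text{ and }\ (u_n(z))_{z\in Z}\ \text{ are each orthonormal for }\tau_n, \tag{3}$$
$$\int_{H_n}|p|^2=1,\qquad\int_{H_n}|p|^2\ell<\varepsilon . \tag{4}$$

### Step 2. The maps

For $m,n\le\infty$, define $T_{nm}:A_m\to A_n$ by
$$\boxed{\;T_{nm}(a)=\sum_{x,y\in F}\overline{\xi_x}\,\xi_y\;\tau_m\big(u_m(x)^*\,a\,u_m(y)\big)\;u_n(x)\,u_n(y)^*.\;} \tag{5}$$

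This map is unital by (3). To see that it is positive, let $a\ge0$. The scalar coefficients in (5) form the Gram matrix $M$ of the elements $\xi_x\,a^{1/2}u_m(x)$ with respect to $\tau_m$. Hence $T_{nm}(a)=RMR^*\ge0$, where $R$ is the row $(u_n(x))_{x\in F}$.

If $z=x-y$, then $u_k(x)u_k(y)^*=\overline{\sigma_k(z,y)}\,u_k(z)$ for every $k$. Since $\tau_m$ is a trace, this also gives $\tau_m(u_m(x)^*a\,u_m(y))=\sigma_m(z,y)\,\hat a(z)$. Therefore
$$T_{nm}(a)=\sum_{z\in Z}c_{nm}(z)\,\hat a(z)\,u_n(z),\qquad
c_{nm}(z)=\sum_{\substack{x,y\in F\\x-y=z}}\overline{\xi_x}\,\xi_y\,\sigma_m(z,y)\,\overline{\sigma_n(z,y)} . \tag{6}$$

By (1) and (6), $T_{nm}\alpha_h=\alpha_hT_{nm}$ for $h\in H_m\cap H_n$. So for $a\in A_m^{\rm sa}$,
$$\|\alpha_h(T_{nm}a)-T_{nm}a\|\le\|\alpha_h(a)-a\|\qquad(h\in H_m\cap H_n). \tag{7}$$

We will apply the Lemma to
$$\Phi_n=T_{n\infty}:A_\infty\to A_n,\qquad\Psi_n=T_{\infty n}:A_n\to A_\infty .$$
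By (7), $L_n(\Phi_na)\le L_\infty(a)$. This is condition (i).

### Step 3. The maps are almost inverse to each other

When $m=n$, the cocycles in (6) cancel. So $c(z):=c_{mm}(z)$ does not depend on $m$, and
$$\sum_{z\in Z}c(z)\,\overline{\langle z,h\rangle}=|p(h)|^2 .$$
By (1), $T_{mm}(a)=\int_{H_m}|p(h)|^2\alpha_h(a)\,dh$. For $a\in A_m^{\rm sa}$, (4) now gives $\|a-T_{mm}a\|\le\varepsilon L_m(a)$, and hence
$$\|a-T_{mm}^2a\|\le2\varepsilon L_m(a). \tag{8}$$

For arbitrary $m$ and $n$, (3) and (6) give
$$T_{mn}T_{nm}(a)=\sum_{z\in Z}c_{mn}(z)\,c_{nm}(z)\,\hat a(z)\,u_m(z).$$
Thus both $\Psi_n\Phi_n-T_{\infty\infty}^2$ and $\Phi_n\Psi_n-T_{nn}^2$ have norm at most
$$\eta_n=\sum_{z\in Z}\big|c_{\infty n}(z)\,c_{n\infty}(z)-c(z)^2\big| .$$
All the sums involved are finite and $\sigma_n\to\sigma_\infty$ pointwise, so $\eta_n\to0$.

Both differences vanish on scalars, so we may combine this bound with (2) and (8). As soon as $D\eta_n\le\varepsilon$, we get
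$$\|a-\Psi_n\Phi_na\|\le3\varepsilon L_\infty(a),\qquad
\|b-\Phi_n\Psi_nb\|\le3\varepsilon L_n(b) \tag{9}$$
for all $a\in A_\infty^{\rm sa}$ and $b\in A_n^{\rm sa}$. The first inequality gives condition (ii).

### Step 4. The map $\Psi_n$ almost preserves the Lipschitz ball

Let $K_n=\{a\in A_n^{\rm sa}:L_n(a)\le1\}$. We claim that for all large $n$, every element of $\Psi_n(K_n)$ is at norm distance less than $\varepsilon$ from $K_\infty$.

Suppose not. Then for infinitely many $n$ there is $b_n\in K_n$ such that $a_n=\Psi_nb_n$ is at distance at least $\varepsilon$ from $K_\infty$. Subtracting a real scalar from $b_n$ does not change this, so we may assume $\tau_n(b_n)=0$. Then $\|a_n\|\le D$ by (2).

By (6), all the $a_n$ lie in the finite-dimensional space spanned by $\{u_\infty(z):z\in Z\}$. Pass to a subsequence converging to some $a\in A_\infty^{\rm sa}$. Given $g\in G$, choose $h_n\in H_n$ with $h_n\to g$. The action on $A_\infty$ is isometric and strongly continuous, so (7) gives
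$$\|\alpha_g(a)-a\|=\lim_n\|\alpha_{h_n}(a_n)-a_n\|\le\lim_n\ell(h_n)=\ell(g).$$
Hence $a\in K_\infty$. This contradicts the choice of the $a_n$ and proves the claim.

### Conclusion

Let $n$ be large enough for (9) and Step 4 to hold, and let $b\in K_n$. Choose $a\in K_\infty$ with $\|a-\Psi_nb\|<\varepsilon$. Then
$$\|\Phi_na-b\|\le\|a-\Psi_nb\|+\|\Phi_n\Psi_nb-b\|\le4\varepsilon .$$
This is condition (iii). The Lemma, with $\delta=4\varepsilon$, gives
$$\operatorname{dist}_q\big((A_n,L_n),(A_\infty,L_\infty)\big)\le8\varepsilon$$
for all large $n$. Since $\varepsilon>0$ was arbitrary, the theorem follows. ∎

## References

1. V. Bhatt, S. Guin and P. Sharma, *Gromov–Hausdorff convergence of spectral truncations for noncommutative tori*, arXiv:2610.01132.
2. N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.
3. M. Gerhold, S. K. Pandey, O. Shalit and B. Solel, *Dilations of unitary tuples*, arXiv:2006.01869.
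4. M. Gerhold and O. Shalit, *Dilations of $q$-commuting unitaries*, arXiv:1902.10362.
5. M. Junge, S. Rezvani and Q. Zeng, *Harmonic analysis approach to Gromov–Hausdorff convergence for noncommutative tori*, arXiv:1612.02735.
6. D. Kerr and H. Li, *On Gromov–Hausdorff convergence for operator metric spaces*, J. Operator Theory 62 (2009), 83–109.
7. F. Latrémolière, *Approximation of quantum tori by finite quantum tori for the quantum Gromov–Hausdorff distance*, J. Funct. Anal. 223 (2005), 365–395; arXiv:math/0310214.
8. F. Latrémolière, *Convergence of fuzzy tori and quantum tori for the quantum Gromov–Hausdorff propinquity: an explicit approach*, arXiv:1312.0069.
9. M. Leimbach and W. D. van Suijlekom, *Gromov–Hausdorff convergence of spectral truncations for tori*, Adv. Math. 439 (2024), 109496.
10. H. Li, *Order-unit quantum Gromov–Hausdorff distance*, J. Funct. Anal. 231 (2006), 312–360; arXiv:math/0312001.
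11. M. A. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998), 215–229.
12. M. A. Rieffel, *Gromov–Hausdorff distance for quantum metric spaces*, Mem. Amer. Math. Soc. 168 (2004), no. 796, 1–65.
13. M. A. Rieffel, *Matrix algebras converge to the sphere for quantum Gromov–Hausdorff distance*, Mem. Amer. Math. Soc. 168 (2004), no. 796, 67–91.
14. W. D. van Suijlekom, *Gromov–Hausdorff convergence of state spaces for spectral truncations*, J. Geom. Phys. 162 (2021), 104075.
15. R. Toyota, *Quantum Gromov–Hausdorff convergence of spectral truncations for groups with polynomial growth*, arXiv:2309.13469.
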